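\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\law}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition in the central limit theorem for additive functionals of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

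\begin{document}
\maketitle

\begin{abstract}
For the $d$-dimensional fractional Brownian motion $B$ with any Hurst index $H\in(0,\frac1d)$, we find all locally integrable functions $f$ such that $\int_0^{nt}f(B(s))\,ds$, suitably normalized, converges in law to an independent Brownian motion time-changed by the local time of $B$ at the origin. The condition is that the Sobolev energy of order $-\frac1{2H}$ of $f$ in a ball be a slowly varying function of the radius. Earlier results gave sufficient conditions, for $H\ge\frac1{d+4}$. The theorem also holds for distributions, and it follows from a description of all possible limits in law of additive functionals of $B$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $B=\{B(t),t\ge0\}$ be a fractional Brownian motion (fBm) in $\R^d$ whose Hurst index satisfies $0<H<\frac1d$. In this range $B$ has a jointly continuous local time $L_t(x)$; see \cite{GH}. For integrable $f$, self-similarity shows that $n^{Hd-1}\int_0^{nt}f(B(s))\,ds$ converges in law to $L_t(0)\int f(x)\,dx$. When the integral of $f$ vanishes, Hu, Nualart and Xu \cite{HNX} proved that
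\begin{equation}\label{hnx}
\Big(n^{(Hd-1)/2}\int_0^{nt}f(B(s))\,ds,\ t\ge0\Big)\law\big(C_f\,W(L_t(0)),\ t\ge0\big)
\end{equation}
for an explicit constant $C_f$, provided that $H>\frac1{d+1}$ and $\int|f(x)||x|^{1/H-d}dx<\infty$. Here and below, $W$ is a standard real Brownian motion independent of $B$. Our aim is to decide, for every $H<\frac1d$, exactly which $f$ lead to this limit under some normalization.

The answer is expressed through an energy. Set
\[
a=\frac1{2H},\qquad \beta=a-\frac d2=\frac{1-Hd}{2H}>0,\qquad
\kappa=2\int_0^\infty e^{-w^{2H}/2}\,dw=2^{1+a}\,\Gamma(1+a),
\]
and $|\varphi|_a=\|(-\Delta)^{a/2}\varphi\|_{L^2}$. Let $U(x,r)$ be the open ball with center $x$ and radius $r$, and let $U_r=U(0,r)$. For a real distribution $f$ on $\R^d$ and an open set $U$, define
\[
\cE(f,U)=\sup\big\{\br{f,\varphi}^2:\ \varphi\in C_c^\infty(U),\ |\varphi|_a\le1\big\},\qquad \cE_f(R)=\cE(f,U_R).
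\]
Denote by $\cX$ the space of all $f$ such that $\cE_f(R)<\infty$ for every $R$. This is the local Sobolev space of order $-a$. Since $a>\frac d2$, it contains all locally integrable functions, all Radon measures, and the derivatives $\partial^\alpha\delta_0$ with $|\alpha|<\beta$. We will see that for $f\in\cX$ and a mollifier $\rho_\eps$, the limit
\begin{equation}\label{defA}
A_t(f)=\lim_{\eps\to0}\int_0^t(f*\rho_\eps)(B(s))\,ds
\end{equation}
exists in probability, locally uniformly in $t$. By the occupation formula it equals $\int_0^tf(B(s))\,ds$ if $f$ is a locally integrable function, and $\int L_t(x)f(dx)$ if $f$ is a measure. Our main result reads as follows.

\begin{theorem}\label{th1}
Let $0<H<\frac1d$ and $f\in\cX$, $f\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cE_f$ is slowly varying, that is, $\cE_f(2R)/\cE_f(R)\to1$ as $R\to\infty$.
\item[(ii)] There are constants $b_n>0$ such that, in $C([0,\infty))$,
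\[
\big(b_n^{-1}A_{nt}(f),\ t\ge0\big)\law\big(W(L_t(0)),\ t\ge0\big).
\]
\end{itemize}
In this case
\[
b_n^2\sim\kappa\,n^{1-Hd}\,\cE_f(n^H),
\]
the convergence holds jointly with that of $(n^{-H}B(nt),t\ge0)$ to $B$, and all moments of the finite-dimensional distributions converge.
\end{theorem}

Thus $\cE_f$ plays the part of the truncated variance in the classical description of the domain of attraction of the normal law. It can often be computed. If $d=1$, $a$ is an integer and $f=g^{(a)}$ with $g\in L^2_{\rm loc}$, then $\cE_f(R)$ is the squared distance in $L^2(-R,R)$ from $g$ to the polynomials of degree less than $a$. If $f$ is tempered and its Fourier transform $\hat f$ is a locally integrable function, for instance if $f\in L^1$, then
\begin{equation}\label{fourier}
\lim_{R\to\infty}\cE_f(R)=\cE(f,\R^d)=\frac1{(2\pi)^d}\int_{\R^d}|\hat f(\xi)|^2|\xi|^{-1/H}d\xi .
\end{equation}
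For the normalization in (\ref{hnx}) we obtain the following criterion.

\begin{corollary}\label{cor1}
Let $0<H<\frac1d$ and $f\in\cX$. The processes $(n^{(Hd-1)/2}A_{nt}(f),t\ge0)$ are tight in $C([0,\infty))$ if and only if $\cE(f,\R^d)<\infty$. They then converge in law to $(\sqrt{\kappa\,\cE(f,\R^d)}\,W(L_t(0)),t\ge0)$.
\end{corollary}

An integrable function need not have finite energy, but under a moment assumption the obstruction can be subtracted. For $|\alpha|<\beta$, let $L_t^{(\alpha)}(0)=(-1)^{|\alpha|}A_t(\partial^\alpha\delta_0)$ be the derivative of order $\alpha$ of the local time at the origin.

\begin{corollary}\label{cor2}
Let $0<H<\frac1d$, and let $f$ be an integrable function or a finite signed measure with $\int|x|^\beta|f|(dx)<\infty$. Put $m_\alpha=\int x^\alpha f(dx)$ and $f^\circ=f-\sum_{|\alpha|<\beta}(-1)^{|\alpha|}\frac{m_\alpha}{\alpha!}\partial^\alpha\delta_0$, so that
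\[
A_t(f^\circ)=A_t(f)-\sum_{|\alpha|<\beta}\frac{m_\alpha}{\alpha!}L_t^{(\alpha)}(0).
\]
The following limits hold in $C([0,\infty))$.
\begin{itemize}
\item[(i)] If $\beta$ is not an integer, then $\cE(f^\circ,\R^d)<\infty$ and
\[
n^{(Hd-1)/2}A_{nt}(f^\circ)\law\sqrt{\kappa\,\cE(f^\circ,\R^d)}\ W(L_t(0)).
\]
\item[(ii)] If $\beta=k$ is an integer, that is, $H=\frac1{d+2k}$, then
\[
\frac{n^{(Hd-1)/2}}{\sqrt{\log n}}A_{nt}(f^\circ)\law\sqrt{\kappa\gamma}\ W(L_t(0)),\qquad
\gamma=\frac H{(2\pi)^d}\int_{S^{d-1}}\Big(\int_{\R^d}\frac{(\theta\cdot x)^k}{k!}f(dx)\Big)^2d\theta .
\]
\end{itemize}
\end{corollary}

For $d=1$ and $H=\frac12$, where $\kappa=4$, the limit (\ref{hnx}) goes back to Papanicolaou, Stroock and Varadhan \cite{PSV}. Nualart and Xu \cite{NX} extended it to $H>\frac1{d+2}$, as conjectured in \cite{HNX}. In dimension one, Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP} allowed $\int f\ne0$ by subtracting a multiple of the local time. They found a logarithmic correction at $H=\frac13$, and the derivative of the local time as a limit for $H<\frac13$. The case $Hd=1$, which we do not consider, was treated by Xu \cite{Xu}.

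The strongest earlier result known to us is due to Hong, Liu and Xu \cite{HLX}. They take $f\in L^2$ with $\int|f(x)||x|^pdx<\infty$ for some $p\le2$, and with $\int xf(x)\,dx=0$ if $p>1$. For $f-m_0\delta_0$ they prove the central limit theorem when $p>\beta$, and its logarithmic version when $p=\beta\in\{1,2\}$. When $p\in\{1,2\}$ and $p<\beta$, they obtain derivatives of the local time as limits. Their central limit theorems are therefore confined to $H\ge\frac1{d+4}$. For the fBm they are special cases of our results (see the remark at the end of Section \ref{sec3} for nonzero levels), although \cite{HLX} also covers other self-similar Gaussian processes. Theorem \ref{th1} removes the lower bound on $H$ and replaces the integrability assumptions by a condition that is also necessary. Corollary \ref{cor2} gives the expansion to every order, at every critical index, and with the endpoint moment $p=\beta$.

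We will deduce these results from a theorem on arbitrary sequences of additive functionals. Let $\|\cdot\|_s$ be the norm of the Sobolev space $\HH^s=\HH^s(\R^d)$. For $f_n,f\in\cX$ and a nonnegative Radon measure $\mu$, write $f_n\to(f,\mu)$ if
\[
\br{f_n,\chi}\to\br{f,\chi}\quad\text{and}\quad\|\chi(f_n-f)\|_{-a}^2\to\int\chi^2d\mu\qquad\text{for all }\chi\in C_c^\infty(\R^d).
\]
The measure $\mu$ records where the convergence fails to be strong. It is a defect measure, of the kind studied by Tartar \cite{Ta} and G\'erard \cite{Ge}. We call $(f_n)$ bounded in $\cX$ if $\sup_n\cE(f_n,U_R)<\infty$ for every $R$.

\begin{theorem}\label{th2}
Let $0<H<\frac1d$ and $f_n\in\cX$.
\begin{itemize}
\item[(i)] The processes $A(f_n)$ are tight in $C([0,\infty))$ if and only if $(f_n)$ is bounded in $\cX$. In that case $f_n\to(f,\mu)$ along a subsequence, for some $f$ and $\mu$.
\item[(ii)] If $f_n\to(f,\mu)$, then, jointly with $B$,
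\[
\big(A_t(f_n),\ t\ge0\big)\law\Big(A_t(f)+\sqrt\kappa\,W\Big(\int_{\R^d}L_t(x)\,\mu(dx)\Big),\ t\ge0\Big).
\]
\end{itemize}
\end{theorem}

For one-dimensional Brownian motion and diffusions, limits of this form are classical and are obtained from It\^o's formula; see \cite{KK,KKM}.

Let us explain informally why the norm of order $-a$ appears. The wave $e^{\iota\eta\cdot B(s)}$ decorrelates in a time of order $|\eta|^{-1/H}$, and
\[
2\int_0^\infty\E\,e^{\iota\eta\cdot(B(s+v)-B(s))}\,dv=\kappa|\eta|^{-2a}.
\]
If $f_n$ tends weakly to zero, its energy escapes to high frequencies. On the corresponding time scale, the predictable part of $B$, which is smooth, hardly moves. Hence $A(f_n)$ should behave like a martingale that accumulates variance at the rate $\kappa|(1-\Delta)^{-a/2}f_n|^2(B(s))$. We make this rigorous by showing that the error in the conditional second moment is the quadratic form of a \emph{compact} operator, which vanishes along weakly null sequences. In contrast with \cite{HNX,NX,HLX}, no moment of order higher than two has to be computed. The necessity statements come from a lower bound in probability for $A(f)$ in terms of the energy (Proposition \ref{prop4}).

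Several tools are borrowed. The Fourier expression for the second moment is the one used in \cite{HNX,NX}. Martingales were applied to this problem in \cite{PSV} and, for the fBm, in \cite{JNNP}. Passing from conditional moments to all moments is an argument of John--Nirenberg type; see \cite{Le,BLM} for its use with additive functionals. The identification of the conditional law of the limit follows Jacod \cite{Ja}. Finally, the finite energy condition is analogous to the one of Kipnis and Varadhan \cite{KV} for reversible Markov processes.

Section \ref{sec2} collects some facts on the energy and on the fBm. The proofs are in Section \ref{sec3}, and four deterministic lemmas are left to the Appendix. We write $c,c_1,\dots$ for positive constants that may vary between occurrences and never depend on $n$. Also, $\iota=\sqrt{-1}$, $\br\xi=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-\iota\xi\cdot x}f(x)\,dx$.

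\section{Preliminaries}\label{sec2}

We normalize the Sobolev norms by $\|f\|_s^2=(2\pi)^{-d}\int|\hat f(\xi)|^2\br\xi^{2s}d\xi$ and put $J=(1-\Delta)^{-a/2}$, so that $\|f\|_{-a}=\|Jf\|_{L^2}$. Recall the standard multiplier and Poincar\'e inequalities
\begin{equation}\label{mult}
\|\chi f\|_{\pm a}\le c\,\|f\|_{\pm a}\int|\hat\chi(\zeta)|\br\zeta^ad\zeta,\qquad
|\varphi|_a\le\|\varphi\|_a\le c_U|\varphi|_a,
\end{equation}
where $\chi\in C_c^\infty(\R^d)$, $\varphi\in C_c^\infty(U)$ and $U$ is bounded. By duality, if $\chi\in C_c^\infty(U')$ equals $1$ on $U$, then
\begin{equation}\label{equiv}
c_U^{-2}\,\cE(f,U)\le\|\chi f\|_{-a}^2\le c_\chi\,\cE(f,U').
\end{equation}
So $\cX$, with the seminorms $\cE(\cdot,U_R)^{1/2}$, is the space $\HH^{-a}_{\rm loc}$. Fix $\chi_1\in C_c^\infty(U_2)$ equal to $1$ on $U_1$, and let $\chi_j=\chi_1(\cdot/j)$. By (\ref{mult}), the constants $c_{\chi_j}$ are bounded for $j\ge1$. Fix also a probability density $\rho\in C_c^\infty(U_1)$, and let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$.

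In (\ref{fourier}), the energy is at most the right-hand side by the Cauchy--Schwarz inequality. Conversely, the bound $\br{f,\varphi}^2\le\cE(f,\R^d)|\varphi|_a^2$ extends to Schwartz functions, and letting $\hat\varphi$ range over $C_c^\infty(\R^d\setminus\{0\})$ gives equality.

Define $S_{x,r}f=r^{1/H}f(x+r\,\cdot)$. A change of variables gives
\begin{equation}\label{scale}
\cE(S_{x,r}f,U_R)=r^{2\beta}\,\cE(f,U(x,rR)).
\end{equation}

All our statements depend only on the law of $B$. We may therefore use the Mandelbrot--Van Ness representation \cite{MVN}
\[
B(t)=c_H\int_{-\infty}^t\big((t-r)^{H-1/2}-(-r)^{H-1/2}\mathbf 1_{\{r<0\}}\big)\,dZ(r),
\]
where $Z$ is a two-sided Brownian motion in $\R^d$. For $t\ge0$, let $\cF_t$ be the completion of $\sigma(Z(r),r\le t)$. Every square integrable $(\cF_t)$-martingale is the sum of its initial value and a stochastic integral with respect to $Z$. For $s,u\ge0$ we have
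\begin{equation}\label{split}
B(s+u)=\phi_s(u)+V_s(u),\qquad V_s(u)=c_H\int_s^{s+u}(s+u-r)^{H-1/2}dZ(r).
\end{equation}
Write $V=V_0$. The pair $(V_s,Z(s+\cdot)-Z(s))$ is independent of $\cF_s$ and has the law of $(V,Z)$ on $[0,\infty)$. The components of $V(u)$ are independent with variance $\sigma^2u^{2H}$, where $\sigma^2=c_H^2/(2H)$. The process $\phi_s$ is $\cF_s$-measurable and continuous. On $(0,\infty)$ it is continuously differentiable, both pathwise and in mean square, with derivative $c_H(H-\frac12)\int_{-\infty}^s(s+u-r)^{H-3/2}dZ(r)$.

We need local nondeterminism only for two time points.

\begin{lemma}\label{lem1}
Let $\Delta_{u,v}=V(u+v)-V(u)$. There is $c=c(H)>0$ such that
\begin{equation}\label{lnd}
\Var\big(\zeta\cdot V(u)+\eta\cdot\Delta_{u,v}\big)\ge c\big(|\zeta|^2u^{2H}+|\eta|^2v^{2H}\big)
\end{equation}
for all $u,v>0$ and $\zeta,\eta\in\R^d$. Moreover, for fixed $u>0$ and $v\to0$,
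\begin{equation}\label{small}
\Var(\Delta^1_{u,v})\sim v^{2H},\qquad\Cov(V^1(u),\Delta^1_{u,v})=o(v^H).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{split}), $\Var(\Delta^1_{u,v})=v^{2H}-\E(\phi_0^1(u+v)-\phi_0^1(u))^2$. This is at most $v^{2H}$, and it equals $v^{2H}+O(v^2)$ for fixed $u>0$. The covariance in (\ref{small}) is half of $\sigma^2((u+v)^{2H}-u^{2H})-\Var(\Delta^1_{u,v})$, so it is $O(v+v^{2H})$. This proves (\ref{small}).

Let $\Sigma^2$ be the variance in (\ref{lnd}). Conditioning on $\cF_u$ gives $\Sigma\ge\sigma|\eta|v^H$, and the triangle inequality gives $\sigma|\zeta|u^H\le\Sigma+|\eta|v^H$. These two bounds imply (\ref{lnd}).
\end{proof}

The next lemma recalls some standard Cameron--Martin theory.

\begin{lemma}\label{lem2}
Let $\psi\in C_c^\infty((0,\infty))$. There is $G$ in the Gaussian space of $B^1$ such that $\E[GB^1(t)]=\psi(t)$ for all $t\ge0$. The laws of $B$ and $B+y\psi$ are equivalent for each $y\in\R^d$. The law of $B$ on $[0,1]$ charges every nonempty open set of continuous paths starting from $0$.
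\end{lemma}

\begin{proof}
We have $\psi(t)=\frac1{2\pi}\int_\R(e^{\iota t\lambda}-1)\hat\psi(\lambda)\,d\lambda$ and
\[
\E[B^1(t)B^1(s)]=c\int_\R(e^{\iota t\lambda}-1)(e^{-\iota s\lambda}-1)|\lambda|^{-1-2H}d\lambda.
\]
By the Cauchy--Schwarz inequality, $B^1(t)\mapsto\psi(t)$ extends to a bounded linear functional on the Gaussian space, and $G$ is its Riesz representative. The second assertion is then the Cameron--Martin theorem. It implies that the support of the law on $[0,1]$ is invariant under a dense set of translations, which gives the third.
\end{proof}

Finally, we say that $X_n$ converges \emph{stably} to $X$ if $(Z,X_n)$ converges in law to $(Z,X)$. By Lusin's theorem, $(F(Z),X_n)$ then converges in law to $(F(Z),X)$ for every measurable map $F$ into a Polish space.

\section{Proofs of the main results}\label{sec3}

We begin with the second moment, from which we obtain tightness and the convergence in Theorem \ref{th2}. We then establish the lower bound. Theorem \ref{th1} and its corollaries come last.

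\begin{proposition}\label{prop1}
Let $T>0$, and let $\phi:[0,\infty)\to\R^d$ be a deterministic continuous function that is $C^1$ on $(0,\infty)$. For $f\in C_c^\infty(\R^d)$, put $I(f)=\int_0^Tf(\phi(u)+V(u))\,du$.
\begin{itemize}
\item[(i)] With a constant $c$ depending only on $H$ and $d$,
\[
\E[I(f)^2]\le c\,\Theta_T(f),\qquad\text{where}\quad\Theta_T(f)=T^{1-Hd}\int_{\R^d}|\hat f(\xi)|^2\big(T\wedge|\xi|^{-2a}\big)\,d\xi .
\]
\item[(ii)] There is a continuous function $q=q_{\phi,T}$, vanishing at infinity, such that $\E[I(f)]=\int fq\,dx$. If $f_n\in C_c^\infty(\R^d)$ and $f_n\to0$ weakly in $\HH^{-a}$, then
\[
\E[I(f_n)^2]-\kappa\int_{\R^d}|Jf_n|^2q\,dx\longrightarrow0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step} 1. Write $X=\phi+V$ and $g=Jf$. Since $f$ is real, Fourier inversion gives
\begin{equation}\label{second}
\E[I(f)^2]=\frac1{(2\pi)^{2d}}\int_{\R^{2d}}\overline{\hat g(\xi)}\,\hat g(\eta)\,\Psi(\xi-\eta,\eta)\,d\xi\,d\eta,
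\end{equation}
where $\Psi(\zeta,\eta)=\br{\zeta+\eta}^a\br\eta^a\Phi(\zeta,\eta)$ and
\[
\Phi(\zeta,\eta)=2\int_0^T\int_0^{T-u}\E\exp\big(-\iota\zeta\cdot X(u)+\iota\eta\cdot(X(u+v)-X(u))\big)\,dv\,du .
\]
By (\ref{lnd}), the expectation has modulus at most $\exp(-c|\zeta|^2u^{2H}-c|\eta|^2v^{2H})$. Hence $|\Phi(\zeta,\eta)|\le c_T\br\zeta^{-2a}\br\eta^{-2a}$, uniformly in $\phi$. As $\br{\zeta+\eta}^a\le c(\br\zeta^a+\br\eta^a)$, we obtain
\begin{equation}\label{Psi}
|\Psi(\zeta,\eta)|\le c_T\big(\br\zeta^{-2a}+\br\zeta^{-a}\br\eta^{-a}\big).
\end{equation}
Lemma \ref{lemA1} now yields $\E[I(f)^2]\le c_T\|f\|_{-a}^2$, which is (i) for $T=1$. In general, by the self-similarity of $V$, the variable $I(f)$ has the law of $\int_0^1(S_{0,T^H}f)(T^{-H}\phi(Tu)+V(u))\,du$. Since $\Theta_1(S_{0,T^H}f)=\Theta_T(f)$, (i) follows.

\textit{Step} 2. The expected occupation measure of $X$ on $[0,T]$ has Fourier transform
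\[
\hat q(\zeta)=\int_0^T\E\,e^{-\iota\zeta\cdot X(u)}\,du,\qquad|\hat q(\zeta)|\le c_T\br\zeta^{-2a}.
\]
This is integrable because $2a>d$. So the measure has a continuous density $q$ vanishing at infinity, and
\begin{equation}\label{main}
\int_{\R^d}g^2q\,dx=\frac1{(2\pi)^{2d}}\int_{\R^{2d}}\overline{\hat g(\xi)}\,\hat g(\eta)\,\hat q(\xi-\eta)\,d\xi\,d\eta .
\end{equation}
Fix $\zeta$, substitute $v=w|\eta|^{-1/H}$ in $\Phi$, and let $|\eta|\to\infty$. For fixed $u,w>0$,
\[
\eta\cdot(\phi(u+v)-\phi(u))=O(|\eta|^{1-1/H})\to0,
\]
and by (\ref{small}) the variance of $-\zeta\cdot V(u)+\eta\cdot\Delta_{u,v}$ tends to $\Var(\zeta\cdot V(u))+w^{2H}$. The integrand is dominated by $e^{-cw^{2H}}$. Therefore $|\eta|^{2a}\Phi(\zeta,\eta)\to\kappa\hat q(\zeta)$.

It follows that the continuous function $D(\zeta,\eta)=\Psi(\zeta,\eta)-\kappa\hat q(\zeta)$ satisfies a bound of the form (\ref{Psi}) and tends to $0$ as $|\eta|\to\infty$, for every $\zeta$. By Lemma \ref{lemA1}, the operator with kernel $D(\xi-\eta,\eta)$ is compact on $L^2$. Since $Jf_n\to0$ weakly in $L^2$, (ii) follows from (\ref{second}) and (\ref{main}).
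\end{proof}

\begin{proposition}\label{prop2}
The limit (\ref{defA}) exists for every $f\in\cX$. The linear map $f\mapsto A(f)$ is continuous from $\cX$ to the space of continuous processes, with the topology of locally uniform convergence in probability. If $f$ has compact support, then for $0\le s<t$ and every integer $m\ge1$,
\begin{equation}\label{mom}
\E\sup_{s\le r\le t}|A_r(f)-A_s(f)|^{2m}\le c\,\Theta_{t-s}(f)^m,
\end{equation}
where $c$ depends only on $H$, $d$ and $m$.
\end{proposition}

\begin{proof}
Suppose first that $f\in C_c^\infty(\R^d)$, and write $A=A(f)$ and $\Theta=\Theta_{t-s}(f)$. By (\ref{split}) and Proposition \ref{prop1}(i),
\[
\E[(A_t-A_r)^2\mid\cF_r]\le c\,\Theta,\qquad s\le r\le t .
\]
Let $M_r=\E[A_t\mid\cF_r]$, a bounded continuous martingale, and let $K_r$ be its quadratic variation over $[s,r]$. Then $|M_r-A_r|^2\le c\,\Theta$ and $\E[K_t-K_r\mid\cF_r]\le c\,\Theta$. For $m\ge2$ we have $K_t^m=m\int_s^t(K_t-K_r)\,d(K_r^{m-1})$. Riemann sums with right endpoints and Fatou's lemma give $\E K_t^m\le cm\,\Theta\,\E K_t^{m-1}$, whence $\E K_t^m\le m!(c\,\Theta)^m$. Now (\ref{mom}) follows from the Burkholder--Davis--Gundy inequality.

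For $t-s\le T$ we have
\begin{equation}\label{theta}
\Theta_{t-s}(f)\le c_T(t-s)^{1-Hd}\|f\|_{-a}^2 .
\end{equation}
If $f\in\cX$ has compact support, then $f*\rho_\eps\to f$ in $\HH^{-a}$. So the limit (\ref{defA}) exists in $L^{2m}(\Omega;C([0,T]))$ and satisfies (\ref{mom}). For general $f$, let
\[
\Omega_{R,T}=\Big\{\sup_{t\le T}|B(t)|<R\Big\}.
\]
On $\Omega_{j,T}$, the approximations in (\ref{defA}) for $f$ and for $\chi_jf$ coincide on $[0,T]$ once $\eps$ is small. Since $\PP(\Omega_{j,T})\to1$ as $j\to\infty$, existence and continuity follow.
\end{proof}

The last argument also shows that
\begin{equation}\label{local}
f=g\text{ on }U_R\quad\Longrightarrow\quad A(f)=A(g)\text{ on }[0,T],\text{ a.s. on }\Omega_{R,T}.
\end{equation}
Combining (\ref{local}) with (\ref{mom}) and dominated convergence, we get, for every $f\in\cX$,
\begin{equation}\label{zero}
t^{(Hd-1)/2}A_t(f)\to0\quad\text{in probability as }t\to0 .
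\end{equation}

\begin{proposition}\label{prop3}
If $f_n\to(f,\mu)$, then $A(f_n)$ converges stably to $A(f)+\sqrt\kappa\,W(A(\mu))$, where $W$ is independent of $Z$.
\end{proposition}

\begin{proof}
\textit{Step} 1. Fix $j$, and let $e_n=\chi_j(f_n-f)$ and $\nu=\chi_j^2\mu$. By (\ref{local}), on $\Omega_{j,T}$ we have $A(f_n)=A(f)+A(e_n)$ and $A(\mu)=A(\nu)$ up to time $T$. Since $j$ is arbitrary and $A(f)$ is a function of $Z$, it is enough to show that $X_n=A(e_n)$ converges stably to $\sqrt\kappa\,W(A(\nu))$. By Lemma \ref{lemA2},
\begin{equation}\label{en}
e_n\to0\ \text{weakly in }\HH^{-a},\qquad\int|Je_n|^2q\,dx\to\int q\,d\nu\quad\text{for all }q\in C_0(\R^d).
\end{equation}
Changing $e_n$ by at most $1/n$ in $\HH^{-a}$ affects neither (\ref{en}) nor the conclusion, so we may assume $e_n\in C_c^\infty(\R^d)$. By (\ref{mom}), (\ref{theta}) and Kolmogorov's criterion, $(X_n)$ is tight, and the moments of $\sup_{t\le T}|X_n(t)|$ are bounded in $n$. Pass to a subsequence along which $(Z,X_n)$ converges in law to some $(Z,X)$. We have to identify the law of $X$ given $Z$.

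\textit{Step} 2. Let $\Lambda=\kappa A(\nu)$, which is continuous, nondecreasing and adapted. Fix $s<t$, and denote by $\Delta$ the increment over $[s,t]$. We claim that, in $L^1$,
\begin{equation}\label{cond}
\E[\Delta X_n\mid\cF_s]\to0,\qquad\E[\Delta X_n\,\Delta Z^i\mid\cF_s]\to0,\qquad\E[(\Delta X_n)^2-\Delta\Lambda\mid\cF_s]\to0 .
\end{equation}
By (\ref{split}), we compute these conditional expectations by freezing $\phi=\phi_s$ and using Proposition \ref{prop1} with $T=t-s$. They are bounded by a deterministic constant, so it suffices to prove convergence for fixed $\phi$.

By Proposition \ref{prop1}(i), $e\mapsto\E[I(e)]$ and $e\mapsto\E[I(e)Z^i(T)]$ are bounded linear functionals for the norm of $\HH^{-a}$. The first two limits thus follow from weak convergence. By Proposition \ref{prop1}(ii) and (\ref{en}), $\E[I(e_n)^2]\to\kappa\int q_{\phi,T}\,d\nu$. On the other hand,
\[
\E[\Delta\Lambda\mid\cF_s]=\kappa\lim_{\eps\to0}\int(\nu*\rho_\eps)\,q_{\phi_s,T}\,dx=\kappa\int q_{\phi_s,T}\,d\nu .
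\]
This proves (\ref{cond}).

\textit{Step} 3. Multiply (\ref{cond}) by a bounded $\cF_s$-measurable variable and by a bounded continuous function of $(X_n(r),r\le s)$, and take expectations. Stable convergence and the moment bounds allow us to pass to the limit. We find that $X$, $XZ^i$ and $X^2-\Lambda$ are martingales for the filtration $\mathcal G_t=\cF_t\vee\sigma(X(r),r\le t)$, once we know that $Z$ is a $(\mathcal G_t)$-Brownian motion. The latter holds because $\Delta Z$ is independent of $(Z(r),r\le s)$ and $(X_n(r),r\le s)$ jointly, a property preserved in the limit. Hence $X$ is a continuous martingale with $X(0)=0$ and brackets
\[
[X]=\Lambda,\qquad[X,Z^i]=0,\quad1\le i\le d .
\]

\textit{Step} 4. Let $\theta$ be a deterministic step function on $[0,T]$, and let $Y$ be bounded and $\cF_T$-measurable. Put
\[
M_t=\exp\Big(\iota\int_0^t\theta\,dX+\frac12\int_0^t\theta^2d\Lambda\Big),\qquad
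N_t=\E\Big[Y\exp\Big(-\frac12\int_0^T\theta^2d\Lambda\Big)\Bigm|\cF_t\Big].
\]
Up to their initial values, $M$ is a stochastic integral with respect to $X$, and $N$ is one with respect to $Z$. So $MN$ is a $(\mathcal G_t)$-local martingale. It is bounded by $\|Y\|_\infty$, because $\Lambda$ is nondecreasing and $(\cF_t)$-adapted. Thus $\E[M_TN_T]=\E[N_0]$, that is,
\[
\E\Big[Y\exp\Big(\iota\int_0^T\theta\,dX\Big)\Big]=\E\Big[Y\exp\Big(-\frac12\int_0^T\theta^2d\Lambda\Big)\Big].
\]
As $T$, $\theta$ and $Y$ are arbitrary, $(Z,X)$ has the law of $(Z,\sqrt\kappa\,W(A(\nu)))$.
\end{proof}

We turn to the converse statements. First we check that $A(h)$ determines $h$ locally.

\begin{lemma}\label{lem3}
Let $h\in\cX$. If $A(h)=0$ on $[0,1]$, a.s. on $\Omega_{R,1}$, then $h=0$ on $U_R$.
\end{lemma}

\begin{proof}
Fix $0<\eps<R$. Let $\mathcal N$ be the set of $g\in\cX$ such that $A(g)$ is constant on $[\frac12,1]$, a.s. on $\Omega_{R-\eps,1}$. By Proposition \ref{prop2} it is a closed subspace of $\cX$. Take $\psi\in C_c^\infty((0,\infty))$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac12,1]$, and let $|y|\le\eps$. By assumption,
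\[
\mathbf 1_{\{\sup_{t\le1}|B(t)|<R\}}\sup_{1/2\le t\le1}\Big|\int_{1/2}^t(h*\rho_\delta)(B(s))\,ds\Big|\to0\quad\text{in probability as }\delta\to0 .
\]
By Lemma \ref{lem2}, this remains true with $B+y\psi$ in place of $B$. Hence $h(\cdot+y)\in\mathcal N$.

The smooth function $h*\rho_\eps$ is a limit in $\cX$ of linear combinations of such translates, so it lies in $\mathcal N$. Differentiating in time, we get $(h*\rho_\eps)(B(1))=0$ a.s. on $\Omega_{R-\eps,1}$. The last assertion of Lemma \ref{lem2} gives $h*\rho_\eps=0$ on $U_{R-\eps}$. Now let $\eps\to0$.
\end{proof}

The following bound makes no assumption on the size of $f$ outside the unit ball. This is why Theorem \ref{th1} needs no growth condition.

\begin{proposition}\label{prop4}
There is $c_0=c_0(H,d)>0$ such that, for every $f\in\cX$,
\[
\PP\Big(\sup_{t\le2}|A_t(f)|\ge c_0\,\cE(f,U_1)^{1/2}\Big)\ge c_0 .
\]
\end{proposition}

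\begin{proof}
Since $f*\rho_\eps\to f$ in $\cX$, Proposition \ref{prop2} and the portmanteau theorem allow us to assume that $f$ is smooth. We may also assume $\cE(f,U_1)=1$. No constant below depends on $f$.

\textit{Step} 1. We claim that for each $D\ge1$ there is $p>0$ such that, for $h\in\cX$,
\begin{equation}\label{doubling}
\cE(h,U_2)\ge1\ \text{ and }\ \cE(h,U_4)\le D\quad\Longrightarrow\quad\PP\Big(\sup_{t\le1}|A_t(h)|>p\Big)>p .
\end{equation}
Otherwise there are $h_n$ satisfying both energy bounds, with $\sup_{t\le1}|A_t(h_n)|\to0$ in probability. Take $\chi\in C_c^\infty(U_4)$ equal to $1$ on $U_3$. By (\ref{equiv}) and Lemma \ref{lemA2}, $\chi h_n\to(h,\mu)$ along a subsequence. Proposition \ref{prop3} and (\ref{local}) show that $A(h)+\sqrt\kappa\,W(A(\mu))$ vanishes on $[0,1]$, a.s. on $\Omega_{3,1}$. So do its conditional mean $A(h)$ and its conditional variance $\kappa A(\mu)$ given $Z$. By Lemma \ref{lem3}, both $h$ and $\mu$ vanish on $U_3$. Lemma \ref{lemA3} then gives $\cE(h_n,U_2)=\cE(\chi h_n,U_2)\to0$, a contradiction.

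\textit{Step} 2. We look for a ball to which (\ref{doubling}) applies. Write $e(x,r)=\cE(f,U(x,r))$. Cover the closure of $U_5$ by finitely many balls of radius $\frac12$ centered in it, and split a test function on $U_5$ by a subordinate partition of unity. Using (\ref{mult}), and then (\ref{scale}), we find $c_1=c_1(H,d)\ge1$ such that for all $x$ and $r$ there is $x'$ with
\[
|x'-x|\le5r\qquad\text{and}\qquad e(x,5r)\le c_1\,e(x',r/2).
\]
Let $D=2^{2\beta}c_1$, and let $p$ be as in (\ref{doubling}). Start from $(x,r)=(0,1)$, and replace $(x,r)$ by $(x',r/2)$ as long as $e(x,5r)>D\,e(x,r)$. The quantity $r^{2\beta}e(x,r)$ does not decrease, and $|x|\le10$ throughout. Since $e(x,r)\le e(0,11)<\infty$ and $\beta>0$, the procedure stops. It produces $x$ and $r$ with
\[
|x|\le10,\qquad r\le1,\qquad\lambda^2:=r^{2\beta}e(x,r)\ge1,\qquad e(x,5r)\le D\,e(x,r).
\]
For $z\in U(x,r)$ we have $U(x,r)\subset U(z,2r)$ and $U(z,4r)\subset U(x,5r)$. So (\ref{doubling}) applies to $h=\lambda^{-1}S_{z,r}f$. Put $\tau=r^{1/H}$ and, for a path $w$,
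\[
F(z,w)=\sup_{t\le\tau}\Big|\int_0^tf(z+w(s))\,ds\Big| .
\]
By self-similarity,
\begin{equation}\label{Fz}
\PP(F(z,B)>p)>p\qquad\text{for all }z\in U(x,r).
\end{equation}

\textit{Step} 3. Let $N=\lfloor1/\tau\rfloor$. For $0\le i<N$, put $t_i=1+i\tau$, $Y_i=(B(t_i+s)-B(t_i),s\le\tau)$ and
\[
E_i=\big\{B(t_i)\in U(x,r),\ F(B(t_i),Y_i)>p\big\}.
\]
Each $Y_i$ is an fBm on $[0,\tau]$. Given $Y_i$, the vector $B(t_i)$ is Gaussian, with a mean $m_i$ and a deterministic covariance $s_i^2I$, where $\E|m_i|^2\le4d$ and $s_i\le2$. Take $G$ from Lemma \ref{lem2} for a fixed $\psi$ equal to $1$ on $[1,2]$. Then $G$ is independent of $Y_i$, so
\[
1=\E[G(B^1(t_i)-m_i^1)]\le s_i\|G\|_{L^2}.
\]
Thus $s_i$ is bounded below. Let $K^2=8d/p$, so that $\PP(|m_i|>K)\le p/2$. On $\{|m_i|\le K\}$, the conditional density of $B(t_i)$ is at least some $c_2>0$ on $U_{11}$. By (\ref{Fz}),
\[
\PP(E_i)\ge c_2\int_{U(x,r)}\PP\big(F(z,Y_i)>p,\ |m_i|\le K\big)\,dz\ge c_3r^d .
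\]

\textit{Step} 4. Since $t_i\ge1$, we have $\PP(B(t_i)\in U(x,r))\le cr^d$. For $i<k$, conditioning on $\cF_{t_i}$ and using (\ref{split}) gives $\PP(E_i\cap E_k)\le cr^{2d}((k-i)\tau)^{-Hd}$. Let $Q=\sum_i\mathbf 1_{E_i}$. Then $\E Q\ge c_3Nr^d$ and, as $Hd<1$,
\[
\E Q^2\le cNr^d+c(Nr^d)^2(N\tau)^{-Hd}\le c_4(Nr^d)^2,
\]
where we used $Nr^d\ge N\tau\ge\frac12$. Hence $\PP(Q>0)\ge c_3^2/c_4$. On $\{Q>0\}$, some increment of $A(f)$ within $[1,2]$ exceeds $p$ in absolute value, so $\sup_{t\le2}|A_t(f)|>p/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part (ii) is Proposition \ref{prop3}. If $(f_n)$ is bounded in $\cX$, then Lemma \ref{lemA2} and part (ii) show that every subsequence of $(A(f_n))$ has a further subsequence converging in law. Hence the sequence is tight.

For the converse, note that for $r>0$ and $f\in\cX$,
\begin{equation}\label{selfsim}
\big(r^{-1}B(r^{1/H}t),\,A_{r^{1/H}t}(f)\big)_{t\ge0}\stackrel{\mathcal L}=\big(B(t),\,A_t(S_{0,r}f)\big)_{t\ge0}.
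\end{equation}
This holds for smooth $f$ by self-similarity, and in general by Proposition \ref{prop2}. Together with (\ref{scale}) and Proposition \ref{prop4}, it gives
\[
\PP\Big(\sup_{t\le2R^{1/H}}|A_t(f_n)|\ge c_0R^\beta\,\cE(f_n,U_R)^{1/2}\Big)\ge c_0 .
\]
So tightness forces $\sup_n\cE(f_n,U_R)<\infty$ for each $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Given $b_n>0$, put $f_n=b_n^{-1}S_{0,n^H}f$. By (\ref{selfsim}) we may replace $(n^{-H}B(n\,\cdot),b_n^{-1}A_{n\cdot}(f))$ by $(B,A(f_n))$. By (\ref{scale}),
\begin{equation}\label{Efn}
\cE(f_n,U_R)=b_n^{-2}\,n^{1-Hd}\,\cE_f(Rn^H).
\end{equation}

\textit{Step} 1. Assume (i), and let $b_n^2\sim\kappa n^{1-Hd}\cE_f(n^H)$. As $\cE_f$ is nondecreasing, (\ref{Efn}) tends to $1/\kappa$ for every $R>0$. By Lemma \ref{lemA4}, $f_n\to(0,\kappa^{-1}\delta_0)$. Theorem \ref{th2} gives (ii), jointly with $B$.

Since $\cE_f(2R)\le2\cE_f(R)$ for large $R$, we also have $\|\chi_jf_n\|_{-a}^2\le c\,\cE(f_n,U_{2j})\le cj$ for all $j\ge1$ and all large $n$. By (\ref{local}), (\ref{mom}) and the Cauchy--Schwarz inequality,
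\[
\E\sup_{t\le T}|A_t(f_n)|^m\le c\sum_{j\ge1}j^{m/2}\,\PP\Big(\sup_{t\le T}|B(t)|\ge j-1\Big)^{1/2}<\infty .
\]
This bound does not depend on $n$, so the moments converge.

\textit{Step} 2. Assume (ii). By Theorem \ref{th2}, $(f_n)$ is bounded in $\cX$. Suppose that $f_n\to(h,\mu)$ along a subsequence. Then for each $t>0$,
\begin{equation}\label{ident}
A_t(h)+\sqrt\kappa\,W(A_t(\mu))\stackrel{\mathcal L}=W(L_t(0))\stackrel{\mathcal L}=t^{(1-Hd)/2}\,W(L_1(0)).
\end{equation}
The variable $t^{Hd-1}A_t(\mu)$ has the law of $\int L_1(t^{-H}x)\,\mu(dx)$. As $t\to0$, this tends to $\mu(\{0\})L_1(0)$, because $L_1$ is continuous with compact support. Dividing (\ref{ident}) by $t^{(1-Hd)/2}$ and using (\ref{zero}), we conclude that $\kappa\mu(\{0\})=1$. Now take second moments in (\ref{ident}):
\[
\E[A_t(h)^2]+\E L_t(0)+\kappa\int_{\R^d\setminus\{0\}}\E L_t(x)\,\mu(dx)=\E L_t(0).
\]
Since $0<\E L_t(x)<\infty$ for all $x$, we get $\mu=\kappa^{-1}\delta_0$ and $A(h)=0$. By Lemma \ref{lem3}, $h=0$.

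In view of Lemma \ref{lemA2}, the whole sequence satisfies $f_n\to(0,\kappa^{-1}\delta_0)$. By Lemma \ref{lemA4}, (\ref{Efn}) tends to $1/\kappa$ for every $R$. Taking $R=1$ gives the asymptotics of $b_n$. Taking $R=4$ then gives $\cE_f(4n^H)/\cE_f(n^H)\to1$, which implies (i) by monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $f\neq0$. With $b_n^2=n^{1-Hd}$, (\ref{Efn}) reads $\cE(f_n,U_1)=\cE_f(n^H)$. By Theorem \ref{th2}, tightness implies $\cE(f,\R^d)<\infty$. Conversely, if $\cE_f$ has a finite limit, then it is slowly varying and Theorem \ref{th1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $k=\lceil\beta\rceil$. Then $\widehat{f^\circ}(\xi)=\int\omega(\xi\cdot x)f(dx)$, where
\[
\omega(z)=e^{-\iota z}-\sum_{j<k}\frac{(-\iota z)^j}{j!},\qquad|\omega(z)|\le c\,\big(|z|^k\wedge|z|^{k-1}\big).
\]

(i) Here $k-1<\beta<k$. As $1/H=d+2\beta$, we have $\int|\omega(\xi\cdot x)|^2|\xi|^{-1/H}d\xi\le c|x|^{2\beta}$. By (\ref{fourier}) and Minkowski's inequality, $\cE(f^\circ,\R^d)^{1/2}\le c\int|x|^\beta|f|(dx)$. Now apply Corollary \ref{cor1}.

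(ii) Put $R=n^H$ and $f_n=(\log n)^{-1/2}R^{k+d}f^\circ(R\,\cdot)$. By (\ref{selfsim}) and Theorem \ref{th2}, it suffices to show that $f_n\to(0,\gamma\delta_0)$. Let $P(\xi)=\frac1{k!}\int(\xi\cdot x)^kf(dx)$. We have $|\widehat{f^\circ}(\xi)|\le c(|\xi|^k\wedge|\xi|^{k-1})$ and, by dominated convergence, $\widehat{f^\circ}(\xi)=(-\iota)^kP(\xi)+o(|\xi|^k)$ as $\xi\to0$. In particular $|\hat f_n(\xi)|\le c(\log n)^{-1/2}|\xi|^k$, so $f_n\to0$ as distributions. Next,
\[
\|f_n\|_{-a}^2=\frac1{(2\pi)^d\log n}\int_{\R^d}\frac{|\widehat{f^\circ}(\xi)|^2}{(R^{-2}+|\xi|^2)^a}\,d\xi\longrightarrow\gamma .
\]
Indeed, for each $\eps>0$ the integral over $\{|\xi|>\eps\}$ is bounded in $n$. On $\{|\xi|\le\eps\}$ we use polar coordinates, the identity $2k+d=2a$, and $\int_0^\eps r^{2a-1}(R^{-2}+r^2)^{-a}dr\sim H\log n$.

Finally, let $\chi\in C_c^\infty(\R^d)$ equal $1$ on some $U_\eps$. Then $(1-\chi)f_n$ is a measure whose total variation is at most
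\[
c\,(\log n)^{-1/2}R^k\,|f|(\{|x|\ge\eps R\})\longrightarrow0 .
\]
So it tends to $0$ in $\HH^{-a}$, and $\|\chi f_n\|_{-a}^2\to\gamma$. Any measure $\mu$ arising from a subsequence in Lemma \ref{lemA2} therefore satisfies $\int\chi^2d\mu=\gamma$ for all such $\chi$. Hence $\mu=\gamma\delta_0$.
\end{proof}

\begin{remark}
If $f_n\to(0,\gamma\delta_0)$, then $f_n(\cdot-\lambda)\to(0,\gamma\delta_\lambda)$. So our limit theorems, in their rescaled form, hold at every level $\lambda\in\R^d$ with $L_t(\lambda)$ in place of $L_t(0)$. This is the form used in \cite{JNNP,HLX}.

The last proof also covers the critical heavy-tailed example proposed in \cite[Remark 1.5]{HLX}. Let $\beta<2$, and let $f$ be the stable density with $\hat f(\xi)=e^{-|\xi|^\beta}$. Then $|\hat f(\xi)-1|$ is at most $1\wedge|\xi|^\beta$ and is equivalent to $|\xi|^\beta$ at the origin, while $\int_{|x|>R}f(x)\,dx=O(R^{-\beta})$. Replacing $k$ by $\beta$ in the proof, we obtain the conclusion of Corollary \ref{cor2}(ii) for $f^\circ=f-\delta_0$, with $\gamma=H(2\pi)^{-d}|S^{d-1}|$.
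\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The lemmas below are deterministic and use only that $2a>d$.

\begin{lemma}\label{lemA1}
Let $D$ be continuous on $\R^{2d}$, with $|D(\zeta,\eta)|\le K(\br\zeta^{-2a}+\br\zeta^{-a}\br\eta^{-a})$. Then the operator $v\mapsto\int D(\cdot-\eta,\eta)v(\eta)\,d\eta$ has norm at most $c(a,d)K$ on $L^2(\R^d)$. It is compact if, in addition, $D(\zeta,\eta)\to0$ as $|\eta|\to\infty$ for every $\zeta$.
\end{lemma}

\begin{proof}
For $R\ge1$ write $D=D'+D''$, where $D'=D\mathbf 1_{\{|\eta|\le R\vee|\zeta|\}}$. On the support of $D'$ we have $\br\eta\le\br R\br\zeta$, so
\[
|D'(\zeta,\eta)|\le K(1+\br R^a)\br\zeta^{-a}\br\eta^{-a}.
\]
This is square integrable, so $D'$ defines a Hilbert--Schmidt operator. Next,
\[
|D''(\zeta,\eta)|\le\epsilon_R(\zeta):=\sup_{|\eta'|>R\vee|\zeta|}|D(\zeta,\eta')|\le2K\br\zeta^{-2a}.
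\]
By Young's inequality, $D''$ defines an operator of norm at most $\|\epsilon_R\|_{L^1}$. The choice $R=1$ gives the norm bound. Under the additional assumption, $\|\epsilon_R\|_{L^1}\to0$ as $R\to\infty$ by dominated convergence. The operator is then a norm limit of compact operators.
\end{proof}

For $\chi\in C_c^\infty(\R^d)$, apply this lemma to $D(\zeta,\eta)=(2\pi)^{-d}\hat\chi(\zeta)(\br\eta^a\br{\zeta+\eta}^{-a}-1)$, which is bounded by $c|\hat\chi(\zeta)|\br\zeta^a$. We recover the familiar fact that
\begin{equation}\label{comm}
J\chi J^{-1}-\chi\quad\text{and its adjoint}\quad J^{-1}\chi J-\chi\quad\text{are compact on }L^2(\R^d).
\end{equation}
The next lemma is a simple case of the constructions in \cite{Ge,Ta}.

\begin{lemma}\label{lemA2}
Every bounded sequence in $\cX$ has a subsequence along which $f_n\to(f,\mu)$, for some $f$ and $\mu$. If $f_n\to(f,\mu)$ and $\chi\in C_c^\infty(\R^d)$, then $\chi(f_n-f)\to0$ weakly in $\HH^{-a}$, and
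\[
\int|J(\chi(f_n-f))|^2q\,dx\to\int q\chi^2d\mu\qquad\text{for all }q\in C_0(\R^d).
\]
\end{lemma}

\begin{proof}
By weak compactness and a diagonal argument, we may assume that $f_n$ converges as distributions to some $f\in\cX$. Put $h_n=f_n-f$. For every test function $\chi$, the sequence $\chi h_n$ is bounded in $\HH^{-a}$, and so it tends to $0$ weakly. By (\ref{comm}), for test functions $\chi$ and $\psi$,
\begin{equation}\label{psi}
\|\psi\chi h_n\|_{-a}^2=\int\psi^2|J(\chi h_n)|^2dx+o(1).
\end{equation}
Along a further subsequence, the measures $|J(\chi_jh_n)|^2dx$ converge vaguely to some $\mu_j$, for every $j$. By (\ref{psi}), $\|\psi h_n\|_{-a}^2\to\int\psi^2d\mu_j$ for $\psi\in C_c^\infty(U_j)$. Every test function on $U_j$ is a difference of two squares of such functions. Hence $\mu_j=\mu_k$ on $U_j$ for $k\ge j$, and these restrictions define $\mu$.

For $q=\psi^2$, the last assertion follows from (\ref{psi}). It extends to $C_0(\R^d)$ by linearity and density.
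\end{proof}

\begin{lemma}\label{lemA3}
Let $f_n\to(f,\mu)$, and let $U$ be a bounded open set such that $f=0$ in a neighborhood of $\overline U$. Then
\[
\mu(U)\le\liminf_n\cE(f_n,U)\le\limsup_n\cE(f_n,U)\le\mu(\overline U).
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. Put $g_n=J(\chi f_n)$, which tends to $0$ weakly in $L^2$, and $\varphi_n=\chi Jg_n$. The function $\varphi_n$ lies in $\HH^a$ and has compact support in $U$, so by mollification $\br{f_n,\varphi_n}^2\le\cE(f_n,U)|\varphi_n|_a^2$. We have $\br{f_n,\varphi_n}=\|g_n\|_{L^2}^2\to\int\chi^2d\mu$ and, by (\ref{comm}),
\[
|\varphi_n|_a\le\|J^{-1}\chi Jg_n\|_{L^2}\le\|g_n\|_{L^2}+o(1).
\]
Thus $\liminf_n\cE(f_n,U)\ge\int\chi^2d\mu$, and the first inequality follows.

For the last one, take a test function $\chi$ equal to $1$ near $\overline U$, with $0\le\chi\le1$ and $\chi f=0$. Choose $\varphi_n\in C_c^\infty(U)$ with $|\varphi_n|_a\le1$ and $\br{f_n,\varphi_n}^2\ge\cE(f_n,U)-1/n$. Pass to a subsequence that realizes the upper limit and along which $\varphi_n\to\varphi$ weakly in $\HH^a$. Let $\psi_n=\varphi_n-\varphi$. Then $|\psi_n|_a^2=|\varphi_n|_a^2-|\varphi|_a^2+o(1)\le1+o(1)$, and $\psi_n\to0$ in $L^2$ by Rellich's theorem. Since $\br\xi^{2a}\le(1+\eps)|\xi|^{2a}+c_\eps$ for every $\eps>0$, we get $\limsup_n\|\psi_n\|_a\le1$. Also $\br{\chi f_n,\varphi}\to0$, so
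\[
\br{f_n,\varphi_n}^2=\br{\chi f_n,\psi_n}^2+o(1)\le\|\chi f_n\|_{-a}^2+o(1)\longrightarrow\int\chi^2d\mu .
\]
The infimum of the right-hand side over $\chi$ is $\mu(\overline U)$.
\end{proof}

\begin{lemma}\label{lemA4}
Let $\gamma>0$ and $f_n\in\cX$. Then $f_n\to(0,\gamma\delta_0)$ if and only if $\cE(f_n,U_R)\to\gamma$ for every $R>0$.
\end{lemma}

\begin{proof}
The condition is necessary by Lemma \ref{lemA3}. Conversely, assume that it holds, and fix $R$. For $r\le R$, let $\mathcal V_r$ be the closure of $C_c^\infty(U_r)$ in $\HH^a$. By (\ref{mult}), $\mathcal V_R$ is a Hilbert space for the norm $|\cdot|_a$. Let $\Pi_r$ be its orthogonal projection onto $\mathcal V_r$, and let $u_n\in\mathcal V_R$ represent the functional $f_n$. Then $|\Pi_ru_n|_a^2=\cE(f_n,U_r)$, so
\[
|u_n-\Pi_ru_n|_a^2=\cE(f_n,U_R)-\cE(f_n,U_r)\to0 .
\]
Therefore $\limsup_n|\br{f_n,\varphi}|\le\sqrt\gamma\,|\Pi_r\varphi|_a$ for $\varphi\in C_c^\infty(U_R)$. An element of $\bigcap_{r>0}\mathcal V_r$ is an $L^2$ function supported at the origin, and so it is zero. Hence $\Pi_r\varphi\to0$ as $r\to0$, and $f_n\to0$ as distributions.

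If $f_n\to(0,\mu)$ along a subsequence, then Lemma \ref{lemA3} gives $\mu(U_R)\le\gamma\le\mu(\overline{U_R})$ for all $R>0$. So $\mu=\gamma\delta_0$, and Lemma \ref{lemA2} shows that the whole sequence converges.
\end{proof}

\end{document}
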